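# Persistence of normally expanded stratifications without a trellis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger proved that a stratification of normally expanded, plaque-expansive laminations persists under perturbation, provided it carries an invariant trellis of laminations satisfying a pseudo-orbit condition. We show that the trellis, its invariance and the pseudo-orbit condition can all be dropped along any closed union of *tame* strata. As a consequence, every compact $r$-normally expanded Whitney stratification is $C^r$-persistent, with no further hypothesis. For locally maximal laminations with contracted leaves, Whitney's condition (a) alone suffices.

## 1. Introduction

### 1.1. Definitions

Fix an integer $r\ge1$, a smooth Riemannian manifold $M$ and a $C^r$ map $f:M\to M$. The map may be non-invertible and may have critical points. Spaces of maps carry the compact-open topologies. Our terminology follows [B1].

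A *lamination* of dimension $d$ is a locally compact set $X\subset M$ covered by charts $\mathbb R^d\times T\to X$. The charts are homeomorphisms onto open sets and $C^r$ immersions in the first variable, with derivatives continuous in both variables. Changes of charts locally preserve the *plaques* $\mathbb R^d\times\{\theta\}$. The spaces $T$ are the *transversals*. A map on $X$ is $C^k$ if its derivatives of order at most $k$ along plaques are continuous on $X$. A *leaf path* is a continuous path that locally lies in a plaque.

A *stratification of laminations* is a finite partition of a locally compact set $A\subset M$ into laminations, such that $X\cap\overline Y\ne\emptyset$ implies $X\subset\overline Y$ and $\dim X\le\dim Y$. We then write $X\le Y$. (Locally finite partitions give nothing more, since all conclusions concern a relatively compact part of $A$.) We write $T_xA$ for the tangent space to the leaf through $x$. The stratification is *(a)-regular along $X$* if, whenever $y_n\in A$ tends to $x\in X$, the space $T_xA$ is a limit of subspaces of $T_{y_n}A$.

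We assume throughout that $f$ maps each stratum into itself and leaf paths to leaf paths. It *$r$-normally expands* $X$ if there are $\lambda>1$ and a continuous function $c>0$ on $X$ with
$$|(Df^nv)^\perp|\ge c(x)\lambda^n\big(1+\|Df^n|T_xA\|^r\big)$$
for all $n\geq 0$, $x\in X$ and unit vectors $v\perp T_xA$.

An *$\eta$-pseudo-orbit respecting* a lamination is a sequence $(x_n)_{n\ge0}$ such that $f(x_n)$ and $x_{n+1}$ lie in a plaque of diameter less than $\eta(x_{n+1})$. Here $\eta$ is a positive continuous function. The map is *plaque-expansive* on $X$ if, for some $\eta$, any two such pseudo-orbits in $X$ that stay $\eta$-close start in the same small plaque.

A *trapping region* is a relatively compact open subset $A'$ of $A$ with $f(\overline{A'})\subset A'$. If $A$ is compact, one may take $A'=A$. The stratification is *$C^r$-persistent on $A'$* if for every $g$ that is $C^r$-close to $f$ there are continuous maps $j:A'\to M$ and $h:A'\to A'$ with
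$$g\circ j=j\circ h$$
and the following properties.

- The map $j$ is a homeomorphism onto its image and a $C^r$ immersion on each stratum.
- The map $h$ is $C^r$ on each stratum, and $h(x)$ lies in the leaf of $f(x)$.
- As $g\to f$, the map $j$ tends to the inclusion and $h$ tends to $f$ within the leaves. The convergence is uniform, and is $C^r$ on compact subsets of each stratum.

### 1.2. Previous results

Hirsch, Pugh and Shub [HPS] proved persistence of compact normally hyperbolic, plaque-expansive laminations for diffeomorphisms. Berger [B4] extended this to endomorphisms. For stratifications, the most general result I know is the main theorem of Berger's memoir [B1]. It has three additional hypotheses.

- **(T1) Trellis.** Each stratum $X$ has an open neighbourhood in $A$ carrying a lamination $\mathcal L_X$. The leaves of $X$ are leaves of $\mathcal L_X$, and each leaf of $\mathcal L_X$ lies in a leaf of a stratum. For $X\le Y$, $\mathcal L_X$ is a $C^r$ subfoliation of $\mathcal L_Y$ on their common domain; that is, they have common charts there.
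- **(T2) Invariance.** Near $X$, the map $f$ sends plaques of $\mathcal L_X$ into leaves of $\mathcal L_X$.
- **(T3) Pseudo-orbits.** For some neighbourhood $V_X$ of $X$ and some $\eta$, every $\eta$-pseudo-orbit in $V_X$ respecting $\mathcal L_X$ lies in $X$.

**Berger's theorem** ([B1, Theorem 2.8 and Corollary 2.7]). *Suppose that $f$ is $r$-normally expanding and plaque-expansive on every stratum, and that (T1)–(T3) hold. Then the stratification is $C^r$-persistent on every trapping region $A'$.*

*Moreover, $j$ is a $C^r$ immersion of each $\mathcal L_X$. On a neighbourhood of $X\cap A'$ independent of $g$, the map $h$ is a $C^r$ map of $\mathcal L_X$, and $h(x)$ lies in a small $\mathcal L_X$-plaque of $f(x)$. The pair $(j,h)$ depends continuously on $g$ in the corresponding $C^r$ topologies, with $h$ moving within leaves, and equals $(\mathrm{inclusion},f)$ for $g=f$.*

Berger describes the construction of an invariant trellis as the main difficulty in applying this theorem. He carried it out for certain products [B1], for submanifolds with corners [B2], and for bundles over surface dynamics [B3]. He asked whether invariance is needed for the persistence of an embedded stratification [B1, §2.2].

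He also found two obstructions. Some very simple stratifications have no trellis [B1, §1.3.4]. And there is a compact, (a)-regular, normally expanded stratification by manifolds that is not persistent [B1, §2.3].

### 1.3. New results

A stratum $X$ is *locally maximal* if $f^{-1}(X)$ coincides with $X$ in a neighbourhood of $X$ in $M$. Its leaves are *contracted* if $\|Df^n|T_xA\|\to0$ uniformly on compact subsets of $X$.

We say that $A$ is *fenced along $X$* if every compact subset of $X$ has a compact neighbourhood $W$ in $M$ with the following property. For every $\varepsilon>0$ there is a $C^1$ function $\rho:M\to\mathbb R$, called a *fence*, such that:

- $\rho<0$ on $W\cap X$, and $W\cap\{\rho\le0\}$ lies within distance $\varepsilon$ of $X$;
- at each $y\in A\cap W$ with $\rho(y)=0$, the form $d\rho|T_yA$ is nonzero, and its kernel contains a plane that is $\varepsilon$-close, in the Grassmann bundle, to some $T_xA$ with $x\in X$.

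Thus $X$ has thin tubes whose walls cut the other leaves transversally and nearly parallel to $X$. This condition does not involve $f$.

**Definition.** A stratum $X$ is *tame* if it is locally maximal, $A$ is (a)-regular along it, and at least one of the following holds:

- **(C)** the leaves of $X$ are contracted;
- **(F)** the transversals of $X$ are totally disconnected and $A$ is fenced along $X$.

**Theorem A.** *Suppose that $f$ is $r$-normally expanding and plaque-expansive on every stratum. Let $B$ be a union of tame strata that is closed in $A$. Assume (T1)–(T3) only for the stratification of $A\setminus B$. Then the stratification of $A$ is $C^r$-persistent on every trapping region, and the perturbed stratifications are (a)-regular.*

For $B=\emptyset$ this is the persistence assertion of Berger's theorem. Nothing is assumed about the behaviour of the trellis of $A\setminus B$ as one approaches $B$. For $B=A$ no trellis appears at all, and we obtain two corollaries.

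**Corollary B.** *Let $A$ be compact and stratified by $C^r$ submanifolds satisfying Whitney's condition (b), or more generally Bekka's condition (c). If $f$ preserves and $r$-normally expands each stratum, then the stratification is $C^r$-persistent.*

**Corollary C.** *A compact, (a)-regular stratification of $r$-normally expanded, locally maximal laminations with contracted leaves is $C^r$-persistent.*

Both also hold on trapping regions of noncompact sets. Corollary B extends [B2] from corners to arbitrary Whitney singularities. In §7 we apply it to a singular set that admits no trellis.

Berger's counterexample shows that the alternative "(C) or (F)" cannot be omitted from Theorem A, and that (b) cannot be replaced by (a) in Corollary B.

Our results concern embedded stratifications. We do not extend the immersed version of Berger's theorem, and we prove continuity of $g\mapsto(j,h)$ only at $g=f$.

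### 1.4. Method

We put the perturbations in a one-parameter family and build an invariant stratified set in $M\times\mathbb R$, one stratum at a time. We then trivialize this set over $\mathbb R$ by a flow, as in the Thom–Mather isotopy lemma [M] and Bekka's version of it [Bek]. The dynamics supplies the control functions, in the form of smoothed exit times.

Pulling back a defining function with a cone field is an idea used in [B2]. The use of disjoint local walls to make a vector field complete is adapted from del Hoyo [dH]. Berger's theorem is used for $A\setminus B$ and for single strata.

## 2. Expansion and trapping sets

Assume the hypotheses of Theorem A. Number the strata $X_1,\dots,X_\ell$ so that each $X_1\cup\dots\cup X_p$ is closed in $A$ and $B=X_1\cup\dots\cup X_b$. Put $A^p=X_p\cup\dots\cup X_\ell$. A trellis implies (a)-regularity, so $A$ is (a)-regular along every stratum.

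We use adapted metrics [B1, Proposition 2.3]. If $K$ is a compact subset of a stratum and $f(K)\subset K$, there are a smooth metric on $M$ and $\lambda>1$ such that
$$|(Df\,v)^\perp|>\lambda\max(1,\|Df|T_xA\|)\qquad(x\in K,\ v\perp T_xA,\ |v|=1).\tag{1}$$

**Lemma 1.** *Let $\phi$ be a $C^1$ self-map of a Riemannian manifold, $Y$ a lamination and $K\subset Y$ compact. Suppose $\phi$ maps a neighbourhood of $K$ in $Y$ into $Y$, preserving leaf paths. Suppose that on $K$ the induced map of normal spaces expands by a factor greater than $\lambda>1$. Let $D(x)$ be the closed leaf ball about $x$ of a small fixed radius.*

*(a) There is $\varepsilon>0$ with the following property. If $x_n\in K$, the leaf distance from $\phi(x_n)$ to $x_{n+1}$ is less than $\varepsilon$, and $\operatorname{dist}(\phi^nz,x_n)<\varepsilon$ for all $n\ge0$, then $z\in D(x_0)$.*

*(b) If $\phi^{-1}(Y)=Y$ near $K$, then $\operatorname{dist}(\phi z,Y)\ge\lambda\operatorname{dist}(z,Y)$ for $z$ near $K$.*

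*Proof.* Tangent planes to plaques are uniformly continuous on compact sets. Taylor's formula at the point of $D(x)$ nearest to $z$ therefore gives
$$\operatorname{dist}(\phi z,D(x'))\ge\lambda\operatorname{dist}(z,D(x))$$
whenever $x\in Y$ is near $K$, $z$ is near $x$, and $x'$ is near $\phi(x)$ in its leaf.

In (a), the numbers $\operatorname{dist}(\phi^nz,D(x_n))$ are bounded and grow geometrically, so they vanish.

In (b), let $x'\in Y$ be nearest to $\phi(z)$. By transversality there is $x$ near $z$ with $\phi(x)$ near $x'$ in its leaf. By hypothesis $x\in Y$, so the displayed inequality applies. ∎

A *trapping set* is a compact set $C\subset A$ with $f(C)\subset\operatorname{int}C$, the interior being taken in $A$. Small compact neighbourhoods of trapping sets are trapping sets. The next lemma is a form of the filtration in [B1, §3.1].

**Lemma 2.** *Let $C\subset A^p$ be a trapping set and let $Q\subset C\setminus X_p$ be compact. There is a trapping set $C'$ with $Q\subset C'\subset C\setminus X_p$. Moreover, the forward orbit of each point of $C$ is relatively compact in its stratum.*

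*Proof.* Put $K=C\cap X_p$. We may assume $\emptyset\ne K\ne C$. Choose a relatively open neighbourhood $V$ of $K$ in $C$, disjoint from $Q$, such that every orbit in $C\setminus K$ visits $C\setminus\overline V$. This is possible by (T3) if $p>b$, and by Lemma 1(b) if $p\le b$.

By compactness, points of $C\setminus V$ return to $C\setminus V$ in bounded time. Hence $D=\bigcup_{n\ge0}f^n(C\setminus V)$ is compact, forward invariant and disjoint from $K$. The sum
$$u(y)=\sum_{n\ge0}\operatorname{dist}(f^ny,D)$$
is locally finite on $C\setminus K$, and $u(fy)=u(y)-\operatorname{dist}(y,D)$. For $0<\eta<\operatorname{dist}(K,D)$, the set $C'=\{u\le\eta\}$ is compact and contains $Q$. It is mapped into the open set $\{u<\eta\}\cap\operatorname{int}C$.

For $y\in C\cap X_q$, repeated application gives a trapping set in $A^q$ containing $y$. Its intersection with $X_q$ is compact. ∎

## 3. An isotopy lemma

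A *stratified set* in a Riemannian manifold $N$ is a locally compact set $S$ partitioned into possibly empty laminations $Y_1,\dots,Y_\ell$, with each $Y_1\cup\dots\cup Y_p$ closed in $S$. Put $S^p=Y_p\cup\dots\cup Y_\ell$.

A subset is *saturated* if it is a union of leaves. We often use the following observation.

> **(S)** Suppose a closed subset of $S$ is itself stratified, and the inclusion preserves strata, their dimensions and leaf paths. Then the subset is saturated.

Indeed, it meets each leaf in an open and closed set.

We call $S$ *regular* if it satisfies (R1) and (R2) for $p\le b$, and (R3) for $p>b$.

**(R1)** Every $C^1$ path of $N$ that lies in $Y_p$ and is tangent to $TS$ is a leaf path.

**(R2)** Each point of $Y_p$ has a neighbourhood $V$ in $S$ and a function $\tau$, of class $C^1$ on an open subset of $N$ containing $V\setminus Y_p$, with the following property. If $z_n\in V\setminus Y_p$ tends to $x\in V\cap Y_p$, then $\tau(z_n)\to+\infty$, and there are planes $E_n\subset T_{z_n}S$ with
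$$E_n\to T_xS,\qquad\|d\tau|E_n\|\to0.$$

**(R3)** A germ along $Y_p$ of a continuous plane field $H_p\subset TS$ is given, equal to $TS$ on $Y_p$. Each point of $Y_p$ has an open neighbourhood $V$ in $S$, a continuous map $\sigma:V\to\mathbb R^k$ that is $C^1$ on each stratum, and a closed set $\Lambda\subset\mathbb R^k$ such that:

- $\sigma^{-1}(\Lambda)=V\cap Y_p$;
- paths in $V\cap Y_p$ on which $\sigma$ is constant are leaf paths;
- $D\sigma|H_p=0$ near $V\cap Y_p$;
- $D\sigma|H_q$ is continuous near $V\cap Y_q$, for each $q>p$.

These conditions are local. They imply (a)-regularity, and they pass to open subsets and to closed saturated subsets.

**Lemma 3.** *(a) A trellis gives (R3), with $H_p=T\mathcal L_{Y_p}$.*

*(b) Let $S$ be regular and let $\phi$ be a $C^r$ map into $N$ transverse to its leaves. Then $\phi^{-1}(S)$ is regular, with tangent spaces $D\phi^{-1}(TS)$ and plane fields $D\phi^{-1}(H_p)$. A path in $\phi^{-1}(S)$ is a leaf path exactly when its image is one.*

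*Proof.* (a) Work in a chart of $N$ at $x\in Y_p$. Let $\sigma$ be the projection along the plaques of $\mathcal L_{Y_p}$ to a smooth transverse disc through $x$, and put $\Lambda=\overline{Y_p}$. Since $\sigma$ preserves strata, the first three properties hold near $x$.

If $z\in Y_q$, the plaque joining $z$ to $\sigma(z)$ lies in $Y_q$. It is therefore covered by common charts of $\mathcal L_{Y_p}$ and $\mathcal L_{Y_q}$. By the implicit function theorem, $\sigma$ is $C^r$ along $\mathcal L_{Y_q}$ near $z$.

(b) The implicit function theorem, with the transverse coordinate as a continuous parameter, gives lamination charts and the assertion about paths. Then (R1) follows, and (R3) holds with $\sigma\circ\phi$. For (R2), use $\tau\circ\phi$ and the planes $D\phi^{-1}(E_n)$. These converge to the required plane by transversality. ∎

We also need the standard fact that a $C^r$ lamination has a compatible abstract $C^\infty$ lamination structure. The proof for manifolds [H, Chapter 2] applies as follows.

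Take countably many charts $(x_k,\theta_k)$ onto $\mathbb R^d\times T_k$, and suppose the first $k-1$ are smoothly compatible. On the overlap of the $k$th chart with their union, approximate $x_k$ by a smooth map $x_k+u$, using convolution and a partition of unity. Arrange that $\|\partial u/\partial x_k\|\le1/2$, and that $u$ and its derivatives of order at most $r$ tend to zero at the boundary of the overlap. Extend $u$ by zero. Then $(x_k+u,\theta_k)$ is a chart on the same domain, smoothly compatible with the preceding ones.

**Proposition 4.** *Let $S$ be regular. Let $\Omega\subset TN|_S$ be open, with convex fibres, and suppose that it meets every $T_zS$. Then some continuous vector field $\xi$ with values in $\Omega\cap TS$ generates a continuous local flow on $S$. This flow moves points within their leaves and is $C^r$ on each stratum. A trajectory can be continued as long as it stays in a compact subset of $S$.*

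*Proof.* Give each stratum a compatible smooth structure, and put $\Omega_0=\Omega\cap TS$. We construct inductively a smooth section $\xi_p$ of $\Omega_{p-1}$ over $Y_p$, and a set $\Omega_p\subset\Omega_{p-1}$ over $S^{p+1}$ with nonempty convex fibres.

The set $\Omega_p$ will be obtained by adding a locally finite family of strict inequalities, each imposed over a closed subset of $S^{p+1}$. It will be clear from their form that $\Omega_{p-1}$ is open in the tangent bundle of $Y_p$. Hence $\xi_p$ exists by a partition of unity.

*Construction for $p\le b$.* Extend $\xi_p$ to a continuous section $\zeta$ of $TN$ over $S^p$. Let $v_z$ be the orthogonal projection of $\zeta(z)$ to $T_zS$. By (a)-regularity, $v_z-\zeta(z)$ tends to zero at $Y_p$. The inequalities imposed so far, which are of the form (2) below, are open conditions in $TN|_{S^p}$. So $v_z\in\Omega_{p-1}$ near $Y_p$.

Choose a countable, locally finite family of compact sets $C_i\subset S^p$ whose interiors cover $Y_p$. Take each so small that $v_z\in\Omega_{p-1}$ on it, and that it lies in a neighbourhood given by (R2), with function $\tau_i$.

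Let $(i_k)$ be a sequence containing every index infinitely often. Consider the compact *walls*
$$\Gamma_k=\{z\in C_{i_k}\setminus Y_p:\ R_k\le\tau_{i_k}(z)\le R_k+1\}.$$
Choose the numbers $R_k\ge k$ successively, so large that the following hold.

- The wall $\Gamma_k$ is within distance $1/k$ of $Y_p$ and is disjoint from the earlier walls.
- At every $z\in\Gamma_k$ there is $v\in\Omega_{p-1}$ with $|v-\zeta(z)|<1/k$ and $|d\tau_{i_k}(v)|<1$.

The second requirement can be met by (R2) and compactness. On $\Gamma_k$, replace $v_z$ by such a vector. No continuity of $z\mapsto v_z$ is needed. The walls are locally finite in $S^{p+1}$.

On $C_i\setminus Y_p$, the quantity $|v_z-\zeta(z)|$ is bounded and tends to zero with $\operatorname{dist}(z,Y_p)$. It is therefore less than $\omega_i(\operatorname{dist}(z,Y_p))$ for some continuous $\omega_i$ with $\omega_i(0)=0$. Define $\Omega_p$ by adding the conditions
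$$|v-\zeta(z)|<\omega_i(\operatorname{dist}(z,Y_p))\ \text{ on }C_i\setminus Y_p,\qquad|d\tau_{i_k}(v)|<1\ \text{ on }\Gamma_k.\tag{2}$$
The vector $v_z$ satisfies all conditions imposed at $z$.

*Construction for $p>b$.* Extend $\xi_p$ to a continuous section $\zeta$ of $H_p$ near $Y_p$. It satisfies all earlier inequalities near $Y_p$. For those involving a map $\sigma$, this follows from the last property in (R3).

Choose a locally finite family $C_i$ as before, inside neighbourhoods given by (R3), such that $\zeta\in\Omega_{p-1}$ and $D\sigma_i(\zeta)=0$ on $C_i$. Define $\Omega_p$ by adding, on $C_i\setminus Y_p$, the conditions
$$|v-\zeta(z)|<\operatorname{dist}(z,Y_p),\qquad|D\sigma_i(v)|<\operatorname{dist}(\sigma_i(z),\Lambda_i).\tag{3}$$
The vector $\zeta(z)$ satisfies them.

*The flow.* Put $\xi=\xi_p$ on $Y_p$. By the first inequalities in (2) and (3), $\xi$ is continuous. Integrating $\xi_p$ within the leaves gives a $C^r$ local flow on each stratum. We call its orbits trajectories, and claim:

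> (∗) If trajectories $\gamma_n$ converge uniformly to a path $\gamma$ in $S$, then $\gamma$ is a trajectory.

The path $\gamma$ is a $C^1$ integral curve of $\xi$, so it suffices to show that it is a leaf path near each time $s_0$. Let $\gamma(s_0)\in Y_p$. Restrict to a time interval of length less than $1$ on which $\gamma$, and $\gamma_n$ for large $n$, lie in one of the sets $C_i$ of step $p$.

Suppose $p\le b$. If $\gamma$ were not contained in $Y_p$, then $\tau_i\circ\gamma$ would tend to infinity at an end of some subinterval. So $\gamma$ would cross a wall $\Gamma_k$ with $i_k=i$. By (2) this takes time at least $1$, which is impossible. Thus $\gamma$ lies in $Y_p$, and (R1) applies.

Suppose $p>b$. By (3), the path $u_n=\sigma_i\circ\gamma_n$ satisfies $|u_n'|\le\operatorname{dist}(u_n,\Lambda_i)$. Gronwall's inequality gives
$$|u_n'(s)|\le e^{|s-s_0|}\operatorname{dist}(u_n(s_0),\Lambda_i)\longrightarrow0.$$
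Hence $\sigma_i\circ\gamma$ is constant, and (R3) shows that $\gamma$ is a leaf path. This proves (∗).

A trajectory defined on $[0,T)$, with $T<\infty$, that stays in a compact set extends continuously to $T$. Applying (∗) to its translates $\gamma(\cdot-1/n)$ shows that the extension is a trajectory. So it can be continued.

Finally, let $z_n\to z$, and suppose the trajectory of $z$ is defined on $[0,T]$. Stop the trajectory of $z_n$ when it reaches the boundary of a fixed compact neighbourhood of that segment. By Arzelà–Ascoli, (∗) and uniqueness within leaves, every subsequential limit follows the trajectory of $z$ up to the limiting stopping time. Hence no stopping occurs for large $n$, and the trajectories converge uniformly. Negative times are treated in the same way. ∎

## 4. Unfoldings

Put $N=M\times\mathbb R$, with second coordinate $t$, and identify $M$ with $M\times\{0\}$. In §§4–5 we fix a $C^r$ map
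$$G(y,t)=(g_t(y),t),\qquad g_0=f,\qquad\partial_tg_t|_{t=0}=0.$$
We call this a *flat family*. Along $M$ we have $DG=Df\oplus1$.

Let $Z$ be one of the sets $A^p$ or a single stratum, and let $C$ be a trapping set of $Z$. An *unfolding* of $(Z,C)$ is a stratified set $S\subset N$, with strata $\hat X_q$ indexed like those of $Z$, such that:

- **(U1)** $t$ is a submersion on each leaf, and $S\cap M$ is, as a stratified set, an open neighbourhood of $C$ in $Z$;
- **(U2)** $G$ maps a neighbourhood of $C$ in $S$ into $S$, preserving strata and leaf paths.

The unfolding is *regular* if $S$ is regular and, in that neighbourhood, $DG(H_q)\subset H_q$ near $\hat X_q$ for each $q>b$.

By normal expansion, $G$ is transverse to the leaves at points of $S$ near $C$. Comparing dimensions, we have there
$$TS=DG^{-1}(TS),\qquad H_q=DG^{-1}(H_q),\tag{4}$$
the second identity holding for regular unfoldings, as germs along $\hat X_q$. We also have
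$$T_yS=T_yA\oplus\mathbb R\partial_t\qquad(y\in C).\tag{5}$$
Indeed, the condition $\partial_t+\nu(y)\in T_yS$ defines $\nu(y)\in T_yM/T_yA$, continuously on each stratum, and $Df\,\nu(y)=\nu(fy)$. The orbit of $y$ is relatively compact in its stratum, so the vectors $Df^n\nu(y)$ are bounded. Normal expansion forces $\nu(y)=0$.

**Lemma 5.** *(a) Every trapping set of $A\setminus B$ has a regular unfolding.*

*(b) Every trapping set of a single stratum $X$ has an unfolding $\hat X$, locally isomorphic as a lamination to $X\times\mathbb R$.*

*Proof.* Let $Z=A\setminus B$ or $Z=X$. A single stratum satisfies (T1)–(T3) trivially. Choose trapping sets of $Z$ with $C\subset\operatorname{int}C_1$ and $C_1\subset\operatorname{int}C_2$.

Let $\mathbb T=\mathbb R/\mathbb Z$, and choose a smooth $\varphi:\mathbb T\to\mathbb R$ with $\varphi(\theta)=\theta$ near $0$. Put
$$G_s(y,\theta)=(g_{s\varphi(\theta)}(y),\theta).$$
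The map $G_0=f\times\mathrm{id}$ satisfies Berger's hypotheses on $Z\times\mathbb T$, with the product trellis. His theorem gives embeddings $J_s$ and self-maps $h_s$ of $\operatorname{int}C_2\times\mathbb T$ with $G_sJ_s=J_sh_s$. They depend continuously on $s\in[0,s_0]$. We shall decrease $s_0>0$ finitely many times.

We must show that the slice $\theta=0$ of the image of $J_s$ is still $Z$ near $C$.

For $y\in C_1$, the circle $J_s(\{y\}\times\mathbb T)$ meets this slice transversally at a single point $(a_s(y),0)$. The maps $a_s$ are injective leafwise immersions, continuous in $s$, and $a_0$ is the inclusion. The first component of $h_s$ induces maps $k_s:C_1\to\operatorname{int}C_1$ with
$$f\circ a_s=a_s\circ k_s.$$

*Claim.* If $y(u)$ is a leaf path in $C_1$ and $s(u)$ is a path in $[0,s_0]$ with $s(0)=0$, then $\gamma(u)=a_{s(u)}(y(u))$ is a leaf path of $Z$.

Put $y_n(u)=k_{s(u)}^n(y(u))$. This is a leaf path, and $f^n\gamma(u)=a_{s(u)}(y_n(u))$.

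In case (a), Lemma 2 gives trapping sets
$$C_1=K_{b+1}\supset\dots\supset K_\ell\supset K_{\ell+1}=\emptyset,\qquad K_q\subset A^q,$$
with $\overline{K_q\setminus K_{q+1}}$ in any prescribed neighbourhood of $X_q$. Choose that neighbourhood so that both (T3) and the small-plaque conclusion of Berger's theorem apply. In case (b), use only the set $C_1$.

For small $s_0$ we have $k_s(K_q)\subset\operatorname{int}K_q$. By (T3), a $k_s$-orbit that stays in $K_q\setminus K_{q+1}$ lies in $X_q$. Hence every $k_s$-orbit in $C_1\cap X_q$ enters $\operatorname{int}K_q$. If $y(u)$ lies in $X_q$, compactness gives an $n$ for which the whole path $y_n$ lies in $K_q\cap X_q$. Apply Lemma 1(a) on this compact set, in an adapted metric. For $s_0$ small, independently of the paths, it shows that $f^n\gamma$ is a leaf path.

Now descend on $n$. The path $f^{n-1}\gamma$ starts in $Z$ and lies in a neighbourhood of $C_1$ in which $Z$ is closed. So the set of times at which it lies in $Z$ is closed. At such a time, transversality shows that the local preimage of the plaque through $f^n\gamma(u)$ is the plaque through $f^{n-1}\gamma(u)$. Hence this set of times is also open, and $f^{n-1}\gamma$ is a leaf path. This proves the claim.

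Thus $a_s$ moves points within the leaves of $Z$, continuously for the leaf topology. Fix a compact neighbourhood $C_0\subset\operatorname{int}C_1$ of $C$ and a point $y'\in C_0$. The set of $s$ with $y'\in a_s(C_1)$ is closed and contains $0$. It is also open: for small $s_0$ the preimage of $y'$ lies in $\operatorname{int}C_1$, and near it the maps $a_s$ form a continuous family of local diffeomorphisms of a leaf. Therefore
$$C_0\subset a_s(\operatorname{int}C_1)\subset Z.$$

Intersect $J_{s_0}(\operatorname{int}C_1\times\mathbb T)$ with a small open neighbourhood of $C\times\{0\}$, and use the coordinate $t=s_0\theta$. This is the required unfolding. In case (a) it is regular, by Lemma 3(a) and because $h_{s_0}$ preserves the trellis. ∎

## 5. Extension across a tame stratum

This is the main step.

**Proposition 6.** *Let $p\le b$. If every trapping set of $A^{p+1}$ has a regular unfolding, then so does every trapping set $C$ of $A^p$.*

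*Proof.* Write $X=X_p$ and $K=C\cap X$. We may assume $K\ne\emptyset$.

### Step 1. Estimates near the stratum

Choose a compact neighbourhood $C^+\subset A^p$ of $C$ with $f(C^+)\subset\operatorname{int}C$. Let $\hat X$ be an unfolding of $(X,C^+\cap X)$ given by Lemma 5(b). Use a metric satisfying (1) on $C^+\cap X$, and the product metric on $N$. Put $\mathsf d(z)=\operatorname{dist}(z,\hat X)$.

We have $G^{-1}(\hat X)=\hat X$ near $K$. Indeed, near $x\in K$ the set $G^{-1}(\hat X)$ is a lamination in which $\hat X$ is saturated, by (S). Each of its plaques near $x$ crosses $M$ near $x$, at a point of $f^{-1}(X)$. By local maximality that point is in $X$, so the plaque lies in $\hat X$.

Extend $T\hat X$ to a continuous plane field $E^0$ near $K$. The *slope* of the graph of a linear map $E^0\to(E^0)^\perp$ is the norm of that map. Call a plane *horizontal* if it is such a graph, with slope at most $\kappa$.

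For small $\kappa>0$ there is an open neighbourhood $\mathcal N$ of $K$ in which $\hat X$ is closed and the following hold, for some constants $L$ and $c$.

- **(P1)** $\lambda\mathsf d(z)\le\mathsf d(Gz)\le L\,\mathsf d(z)$.
- **(P2)** If $z,Gz\in\mathcal N$, then $D_zG$ is transverse to every horizontal plane at $Gz$, and the preimage is horizontal. If $z\in\hat X$, the slope is divided by at least $\lambda$.
- **(P3)** Every horizontal plane contains a vector $v$ with $dt(v)=1$ and $|v|\le2$.
- **(P4)** In case (C), $|DG^nv|\le c|v|$ whenever $v,\dots,DG^nv$ all lie in horizontal planes over $\mathcal N$.

Property (P1) follows from Lemma 1(b) and the Lipschitz continuity of $G$. Property (P3) follows from (5).

For (P2), write $DG=(G_{ij})$ in the splitting $E^0\oplus(E^0)^\perp$. The preimage of the graph of $\Theta$ is the graph of
$$(G_{22}-\Theta G_{12})^{-1}(\Theta G_{11}-G_{21}).$$
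By (1) and (5), this map has norm at most $\lambda^{-1}(\|\Theta\|+\|G_{21}\|)$ near $K$ when $\kappa$ is small. Since $G_{21}=0$ on $\hat X$, (P2) follows.

For (P4), choose $k$ with $\|Df^k|TA\|\le1/4$ on $K$. For small $\kappa$ and $\mathcal N$, vectors in horizontal planes satisfy
$$|DG^kv|\le\tfrac12|v|+|dt(v)|.$$
Now iterate, using the fact that $DG$ preserves $dt$.

### Step 2. A tube and a depth function

Let $O_i$, for $i=1,2,3$, be the open $i\delta_0$-neighbourhood of $K$ in $M$. Take $\delta_0$ so small that $\overline{O_3}$ is compact in $\mathcal N$ and $A\cap\overline{O_3}$ is a compact subset of $\operatorname{int}C^+$. In case (F), also require $\overline{O_3}$ to lie in the neighbourhood $W$ of $K$ from the definition of fences. Put
$$I=(-\varepsilon,\varepsilon),\qquad U=\{z\in O_3\times I:\ \mathsf d(z)<\delta\}.$$

As $\delta,\varepsilon\to0$, the set $\overline U$ shrinks into $X\cap\overline{O_3}$, which $f$ maps into $K$. Also $C\cap f^{-1}(X)=K$. Using (a)-regularity and (5) for the third property, we can therefore arrange $\overline U\subset\mathcal N$ and:

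- **(Q1)** $G(U)\subset O_1\times I$.
- **(Q2)** If $y\in C$ and either $y$ or $f(y)$ lies in $\overline U$, then $y\in O_1$.
- **(Q3)** For $w\in A\cap\overline U$, the space $T_wA\oplus\mathbb R\partial_t$ contains a plane of slope less than $\kappa$.

From now on $\delta$ is fixed, and $\varepsilon$ will be decreased finitely many times.

Choose a $C^1$ function $\beta:M\to[0,1]$ equal to $1$ near $X\cap\overline{O_3}$ and to $0$ on $\overline{O_3}\cap\{\mathsf d\ge\delta/4\}$. We regard functions on $M$ as functions on $N$ independent of $t$. In case (C), any such $\beta$ will do.

In case (F), take $\beta=\psi\circ\rho$. Here $\rho$ is a sufficiently thin fence, and $\psi$ equals $1$ on $(-\infty,0]$ and $0$ on $[\eta,\infty)$. For small $\eta>0$ we have:

- **(Q4)** If $w\in A\cap\overline U$ and $0\le\rho(w)\le\eta$, then $d\rho|T_wA\ne0$, and the plane in (Q3) can be chosen in $\ker d\rho$.

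For $\rho(w)=0$ this comes from the definition of a fence. It extends to small values of $\rho$ by compactness and the following elementary fact.

> **(O)** Let $S$ be (a)-regular, let $w_n\to w$ in $S$, and suppose $d\rho|T_wS\ne0$. Then every subspace of $T_wS\cap\ker d\rho$ is a limit of subspaces of $T_{w_n}S\cap\ker d\rho$.

For small $\varepsilon$ there is $\delta_1>0$ such that, on $U$, we have $\beta=1$ where $\mathsf d\le\delta_1$ and $\beta=0$ where $\mathsf d\ge\delta/2$. Fix an integer $m\ge1$ with $\lambda^m\delta_1>\delta$.

For $z\in U\setminus\hat X$, let $e(z)$ be the largest $n$ with $z,\dots,G^nz\in U$. It is finite by (P1). By (Q1), an orbit can leave $U$ only by reaching $\mathsf d\ge\delta$. Define the *depth*
$$\tau(z)=m\sum_{0\le k\le e(z)/m}\beta(G^{mk}z).$$

Near any given $z$, with $k=\lfloor e(z)/m\rfloor$, we have
$$\tau=mk+m\,\beta\circ G^{mk}.\tag{6}$$
Indeed, the earlier terms equal $1$ by the choice of $m$. Any later term occurring at a nearby point $z'$ vanishes, because $\mathsf d(G^{e(z)+1}z')>\delta/2$ and $\mathsf d$ increases along orbits in $U$.

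Thus $\tau$ is $C^1$ on $U\setminus\hat X$, it vanishes where $\mathsf d\ge\delta/2$, and
$$|\tau-e|\le m.\tag{7}$$
It extends continuously by $+\infty$ on $\hat X\cap U$. Define the open sets
$$V_a=\{z\in U\cap(O_1\times I):\ \tau(z)>am\}.$$

### Step 3. The induction hypothesis

By (P1), for small $\delta_2>0$ the open set $\Delta=\{z\in U:\mathsf d(z)>\delta_2\}$ contains $\{e\le36m\}$. The set
$$Q=(C\setminus V_{15})\cup(A\cap\overline\Delta)$$
is compact in $C^+\setminus X$. By Lemma 2 it lies in a trapping set $C'\subset A^{p+1}$, which has a regular unfolding.

Let $S'$ be a relatively compact open neighbourhood of $C'$ in that unfolding, with closure in the region where (U2) and (4) hold. As $\varepsilon\to0$, the compact set $\overline{S'}\cap\overline\Delta$ shrinks into $A\cap\overline\Delta\subset C'$. For small $\varepsilon$, the set $\Pi=S'\cap\Delta$ therefore has the following properties.

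- It is closed in $\Delta$, and $\Pi\cap M=A\cap\Delta$.
- We have $G(\Pi)\subset S'$. So an orbit starting in $\Pi$ stays in $\Pi$ until it leaves $U$.
- At each $w\in\Pi$ there is a horizontal plane $E'_w\subset T_w\Pi$. In case (F), it lies in $\ker d\beta$.

The last property follows from (Q3), (5) and the (a)-regularity of $S'$. In case (F) we also use (Q4) and (O), and the fact that $d\beta=0$ near points where $\rho\notin[0,\eta]$.

### Step 4. Pulling back

For $n\ge0$ and $i=1,2,3$, put
$$\Delta_n^i=\{z\in U\cap(O_i\times I):\ |\tau(z)-n-20m|<5im\}.$$
By (7), $n+4m<e<n+36m$ on $\Delta_n^3$. Hence $G^n(\Delta_n^3)\subset\Delta$. Define
$$P_n=\Delta_n^3\cap G^{-n}(\Pi).$$
This set is closed in $\Delta_n^3$. Each tangent space of $\Pi$ contains a horizontal plane, so $G^n$ is transverse to the leaves of $\Pi$ by (P2). By Lemma 3(b), $P_n$ is regular.

For $z\in P_n$ put $k=\lfloor e(z)/m\rfloor$. Then $mk>n$, so $w=G^{mk}z$ belongs to $\Pi$. Set
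$$E_z=(D_zG^{mk})^{-1}(E'_w).$$
This plane is horizontal by (P2), and lies in $T_zP_n$ by (4). By (6),
$$\|d\tau|E_z\|\le c_1,\tag{8}$$
where $c_1=0$ in case (F), and $c_1=mc\sup_{\overline{O_3}}\|d\beta\|$ in case (C) by (P4). The constant $c_1$ does not depend on $n$ or $\varepsilon$.

By (P3), $t$ is a submersion on the leaves of $P_n$. Observation (S) now gives two facts.

1. The set $A\cap\Delta_n^3$ is closed and saturated in $P_n\cap M$.
2. For $n<n'$, over $\Delta_n^3\cap\Delta_{n'}^3$, the set $P_n$ is a closed saturated subset of $P_{n'}$. Their germs $H_q$ agree on it, by (4).

### Step 5. Selecting the right leaves

The set $P_n$ may contain extra leaves, since $f^{-1}(A)$ may be larger than $A$. We remove them by means of a flow.

Put $c_2=2c_1+1$ and apply Proposition 4 to $P_n$ with
$$\Omega=\{v:\ |v|<3\,dt(v),\ \ |d\tau(v)|<c_2\,dt(v)\}.$$
This set meets every tangent space, by (P3) and (8). Parametrize the trajectories by $t$. Decrease $\varepsilon$ one last time so that
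$$6\varepsilon<\delta_0/2,\qquad2c_2\varepsilon<1.$$

Every trajectory then has length less than $\delta_0/2$, and $\tau$ varies along it by less than $1$. A trajectory through $P_n\cap\Delta_n^2$ therefore stays in a compact subset of $P_n$ while $t$ stays in a compact subset of $I$. So it is defined for all $t\in I$.

Following trajectories to $t=0$ gives a continuous map
$$\pi_n:P_n\cap\Delta_n^2\to P_n\cap M$$
that preserves leaf paths. Put $S_n=\pi_n^{-1}(A)$. By fact 1, $S_n$ is closed and saturated in $P_n\cap\Delta_n^2$, and $S_n\cap M=A\cap\Delta_n^2$. In particular:

> (†) A leaf path of $P_n$ in $\Delta_n^2$ that starts in $A$ lies in $S_n$.

Since $\Pi\cap M\subset A$, we also have $S_0=S'\cap\Delta_0^2$.

*Compatibility.* Let $z\in S_n\cap\Delta_n^1\cap\Delta_{n'}^1$. The trajectory from $\pi_n(z)\in A$ to $z$ lies in $\Delta_n^2\cap\Delta_{n'}^2$. By fact 2 it is a leaf path of $P_{n'}$, whichever of $n,n'$ is larger. By (†), $z\in S_{n'}$. Thus $S_n$ and $S_{n'}$ agree on $\Delta_n^1\cap\Delta_{n'}^1$.

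The sets $\Delta_n^1$ have union $V_{15}\setminus\hat X$. Hence
$$S^*=(\hat X\cap V_{15})\cup\bigcup_{n\ge0}(S_n\cap\Delta_n^1)$$
is a closed stratified subset of $V_{15}$. It is regular away from $\hat X$, and $S^*\cap M=A\cap V_{15}$.

*Invariance.* Let $z\in(S^*\cap V_{22})\setminus\hat X$, and put $n=\lfloor\tau(z)\rfloor-20m\ge1$. Then $z\in S_n$. Let $\gamma$ be the trajectory from $\pi_n(z)$ to $z$.

Along $\gamma$ we have $|\tau-n-20m|<2$, and $|\tau\circ G-\tau+1|\le2m$ by (7). Together with (Q1), this shows that $G\gamma$ lies in $\Delta_{n-1}^1$. It is a leaf path of $P_{n-1}$ starting in $A$, so $Gz\in S_{n-1}$ by (†).

Also $G$ maps $\hat X\cap V_{22}$ into $\hat X\cap V_{15}$. Therefore
$$G(S^*\cap V_{22})\subset S^*.\tag{9}$$
By construction, this map preserves strata, leaf paths and the germs $H_q$.

### Step 6. Regularity along $\hat X$

Let $z\in S^*\setminus\hat X$ tend to $x\in\hat X\cap V_{15}$. The orbit of $x$ stays in $\hat X\cap U$, and $e(z)\to\infty$. So for every $n$, any limit of the planes $E_z$ is the preimage under $D_xG^n$ of a horizontal plane. By (P2), its slope is at most $\kappa\lambda^{-n}$.

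Hence $E_z\to T_x\hat X$. By (8), condition (R2) holds with the function $\log\tau$.

In case (F), every continuous path in $\hat X$ is a leaf path, because its transversals are totally disconnected. So (R1) holds.

In case (C), let $\gamma$ be a $C^1$ path in $\hat X\cap V_{15}$ tangent to $T\hat X$. By (P4), the paths $G^n\gamma$ are uniformly Lipschitz. For $s$ near $s_0$, the orbits of $\gamma(s)$ and $\gamma(s_0)$ thus stay close for all time. Lemma 1(a), applied on $\hat X\cap\overline U$, puts $\gamma(s)$ in the plaque of $\gamma(s_0)$. Again (R1) holds.

Thus $S^*$ is regular.

### Step 7. Gluing

Put $Y=\{z\in V_{15}:\tau(z)\ge24m\}$ and $V'=N\setminus\overline Y$. Then $V_{15}\cap V'\subset\Delta_0^1$, where $S^*$ and $S'$ coincide. So
$$S=S^*\cup(S'\cap V')$$
is a regular stratified set.

A point of $C\cap\overline Y$ lies in $O_1$ by (Q2), and has $\mathsf d\le\delta/2$. It therefore belongs to $Y$. Thus $C\subset V_{15}\cup V'$. Since $C\cap V'\subset Q\subset S'$, property (U1) holds.

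Near points of $C\cap V_{22}$, property (U2) and the invariance of the $H_q$ follow from (9).

Now let $y\in C\setminus V_{22}$. Then $y\in V'$, and we claim that $f(y)\in V'$. Otherwise $f(y)\in Y$. By (Q2) and (P1) we would have $y\in U\cap O_1$, and (7) would give $\tau(y)\ge22m+1$, a contradiction. So $S$ coincides with $S'$ near both $y$ and $f(y)$, and the required invariance is inherited from $S'$.

Thus $S$ is a regular unfolding of $(A^p,C)$. ∎

## 6. Proofs of the main results

### Proof of Theorem A

Let $A'$ be a trapping region and put $C=\overline{A'}$.

First fix a flat family. By Lemma 5(a) and Proposition 6, applied for $p=b,\dots,1$, the pair $(A,C)$ has a regular unfolding $S$. If $B=A$, this induction starts from the empty set.

Apply Proposition 4 with $\Omega=\{dt>0\}$. For $y$ near $C$ in $A$ and small $|t|$, let
$$J(y,t)=(j_t(y),t)$$
be the point at level $t$ on the trajectory of $y$. The map $J$ is a homeomorphism onto an open subset of $S$; its inverse is obtained by flowing back to $t=0$. By the implicit function theorem, it is an isomorphism of $C^r$ laminations on each stratum.

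Since $f(C)\subset A'$, for small $|t|$ we have $G(J(C\times\{t\}))\subset J(A'\times\{t\})$. So
$$h_t=j_t^{-1}\circ g_t\circ j_t:C\to A'$$
is defined. Both $j_t(y)$ and $h_t(y)$ are continuous in $(y,t)$, and $C^r$ on the product of each stratum of $A'$ with the parameter interval. The path $t\mapsto h_t(y)$ is a leaf path through $f(y)$.

Thus $(j_t,h_t)$ has all the properties required for $g=g_t$, including the convergence as $t\to0$. The stratification $j_t(A')$ is an open part of a transverse slice of $S$, so it is (a)-regular by Lemma 3(b).

Now suppose the theorem fails. Then there are a neighbourhood of $(\mathrm{inclusion},f|A')$ and a sequence $f_k\to f$ such that no $f_k$ admits a pair $(j,h)$ as required in that neighbourhood. We place a subsequence on a flat family, as in the special curve lemma of [KM].

Embed $M$ as a closed submanifold of a Euclidean space, with a smooth neighbourhood retraction $\varpi$. Let $\chi$ be a smooth compactly supported function on $M$, equal to $1$ near $C$. Choose smooth functions $\psi_k$ with disjoint compact supports in $(0,\infty)$ and $\psi_k(1/k)=1$. After passing to a subsequence of $(f_k)$, we may assume that
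$$\sum_k\|\psi_k\|_{C^r}\,\|\chi\cdot(f_k-f)\|_{C^r}$$
is finite and as small as we wish. Then
$$g_t=\varpi\circ\Big(f+\sum_k\psi_k(t)\,\chi\cdot(f_k-f)\Big)$$
is a flat family, and $g_{1/k}=f_k$ on a fixed neighbourhood of $C$. For large $k$, the pair $(j_{1/k},h_{1/k})$ contradicts the choice of $f_k$. ∎

### Proof of Corollary B

A submanifold has discrete transversals, so $f$ is plaque-expansive on it. A normally expanded submanifold $X$ is also locally maximal: near each of its points, $f^{-1}(X)$ is a submanifold of the same dimension containing $X$. It remains to check (a)-regularity and to find fences.

Condition (c) [Bek] provides a $C^1$ function $\rho_X\ge0$ near $X$, with zero set $X$ and the following property. If $y_n\in A\setminus X$ tends to $x\in X$, then $d\rho_X|T_{y_n}A\ne0$ for large $n$, and every limit of the kernels of these forms contains $T_xX$.

This implies (a)-regularity. By compactness, the functions $\rho_X-a$ for small $a>0$, extended to $M$ from a compact neighbourhood $W$, are fences.

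For completeness, we recall why (b) implies (c) for $C^1$ strata. Choose local $C^1$ submersions $w_i$ defining $X$ and a subordinate partition of unity $\chi_i$. Put $\rho_X=\sum\chi_i|w_i|^2$.

In a chart at $x$, let $x_n\in X$ be nearest to $y_n$, and put $d_n=|y_n-x_n|$. Pass to a subsequence along which $(y_n-x_n)/d_n\to\nu$ and $T_{y_n}A\to T$. Then $\nu\perp T_xX$, and
$$d_n^{-1}\,d\rho_X(y_n)\longrightarrow\omega=2\sum_i\chi_i(x)\langle D_xw_i\,\nu,\ D_xw_i\,\cdot\,\rangle.$$
We have $\omega(\nu)>0$ and $\omega|T_xX=0$. Condition (b) gives $\nu\in T$. It also implies (a), so $T_xX\subset T$. Hence the forms $d\rho_X|T_{y_n}A$ are eventually nonzero, and their kernels converge to $T\cap\ker\omega\supset T_xX$.

Every stratum is therefore tame, and Theorem A applies with $B=A$. ∎

### Proof of Corollary C

All strata are tame. With $B=A$, plaque-expansiveness was used only in Lemma 5(b). There we may replace $X$ by a relatively compact trapping region of $X$.

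On such a region, some iterate of $f$ uniformly contracts the leaves. An $\eta$-pseudo-orbit respecting the lamination therefore stays within leaf distance $O(\eta)$ of the true orbit of its initial point. Lemma 1(a) now gives plaque-expansiveness on this region, and the proof of Theorem A applies. ∎

## 7. Two examples

**A singular set with no trellis.** Let $M=TS^2\times\mathbb R$, with fibre coordinates $(v,u)$. Put
$$R=|v|^2+u^2,\qquad q=|v|^2-u^2,\qquad a=(1-R)(2-R).$$
Let $f$ be the time-one map of the fibrewise vector field $a\cdot(v,u)+q\cdot(v,-u)$, cut off outside $\{R\le3\}$. On $\{R\le3\}$ the flow satisfies
$$\dot R=2aR+2q^2,\qquad\dot q=2(R^2-2R+2)\,q.$$

The bundle of quadratic cones $A=\{q=0,\ R\le2\}$ is invariant. It has the Whitney stratification
$$X_1=\{R=0\},\qquad X_2=\{q=0,\ R=2\},\qquad X_3=\{q=0,\ 0<R<2\}.$$

The map $f$ is the identity on $X_1$ and $X_2$, with normal expansion factors $e^2$ and $e^4$. On $X_3$ it changes only $R$, which converges to the attracting value $1$. So the derivatives $Df^n|TX_3$ are locally uniformly bounded, while the normal form $dq$ is multiplied by at least $e^2$ at each step.

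All three strata are thus $r$-normally expanded for every $r$. By Corollary B the stratification is $C^r$-persistent, under perturbations that need not preserve the fibres.

Berger's theorem does not apply, because even (T1) fails. The obstruction is the one in [B1, §1.3.4]. The sphere $X_1$ would be a compact simply connected leaf of $\mathcal L_{X_1}$. By Reeb stability, nearby leaves would be sections of $M\to S^2$ contained in $A\setminus X_1$. Their $v$-components would be nowhere vanishing vector fields on $S^2$, which is impossible.

**Stable laminations in any dimension.** Let $f$ be a $C^r$ diffeomorphism of a compact manifold satisfying Axiom A and strong transversality. The stable sets of its basic pieces form a stratification of normally expanded laminations [B1]. It is (a)-regular; see [B3, §1.2] and the discussion of Robinson's construction [R] in [B1, §1.3.4].

The leaves are contracted, and $f^{-1}(X)=X$ for each stratum. Corollary C therefore gives persistence by a homeomorphism that is $C^r$ along each stable lamination. This holds in every dimension and does not require a global invariant trellis such as the one constructed over surfaces in [B3].

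## References

[Bek] K. Bekka, *C-régularité et trivialité topologique*, Lecture Notes in Math. 1462, Springer, 1991, 42–62.

[B1] P. Berger, *Persistence of stratifications of normally expanded laminations*, Mém. Soc. Math. Fr. 134 (2013). Numbering refers to the October 2007 version, arXiv:0710.5181.

[B2] P. Berger, *Persistance des sous-variétés à bord et à coins normalement dilatées*, Ann. Inst. Fourier 61 (2011), 79–104.

[B3] P. Berger, *Persistent bundles over a two dimensional compact set*, arXiv:0901.2079.

[B4] P. Berger, *Persistence of laminations*, Bull. Braz. Math. Soc. 41 (2010), 259–319.

[dH] M. del Hoyo, *Complete connections on fiber bundles*, arXiv:1512.03847.

[H] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[HPS] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[KM] A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.

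[M] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012), 475–506.

[R] C. Robinson, *Structural stability of $C^1$ diffeomorphisms*, J. Differential Equations 22 (1976), 28–73.
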